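# On the undecidability of eigenvalue types of Einstein solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue type $(k_1<\dots<k_r;d_1,\dots,d_r)$ of an Einstein solvmanifold records the Kirwan–Ness stratum containing the Lie bracket of its nilradical. We prove that no algorithm decides whether given eigenvalues, with multiplicities in given proportions, are realized by an Einstein solvmanifold. This holds already for nilradicals of step at most five. In particular, the least dimension of a realization has no computable bound. The proof attaches to a loop in a finite simplicial complex an eigenvalue type whose nilsolitons are forced to encode finite coverings of the complex. For two-step nilradicals, and for arbitrary skew-symmetric algebras, the same question is answered by a linear program.

## 1. Introduction

Let $\mathrm{GL}_n(\mathbb R)$ act on $V=\Lambda^2(\mathbb R^n)^*\otimes\mathbb R^n$ by change of basis. An orbit is *distinguished* if it contains a critical point of the squared norm of the moment map. For a nilpotent Lie bracket, such a point is a *nilsoliton*: its Ricci operator is $cI+D$ with $D$ a derivation. Nilsolitons are exactly the nilradicals of Einstein solvmanifolds [H, L1, L3]. By the work of Böhm and Lafuente, these solvmanifolds account for all homogeneous Einstein manifolds of negative scalar curvature [BL1, BL2].

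The basic discrete invariant is Heber's *eigenvalue type*. Up to a common factor, the eigenvalues of $D$ are coprime positive integers $k_1<\dots<k_r$, and the type lists them with their multiplicities $d_i$. It is equivalent to the value of the moment map at the critical point, so it labels a stratum of $V$. Heber proved that finitely many types occur in each dimension [H]. A classification of Einstein solvmanifolds has to say which ones do (see [L2]).

The known answers come from convex geometry. Nikolayevsky found convex-hull restrictions on types [N1] and a linear criterion for Lie algebras with a nice basis [N2]. Fernández-Culma extended that criterion to nice spaces of real reductive representations, and used it to describe all the strata of ternary forms [FC]. It is natural to hope for a description of this kind for nilpotent Lie algebras. Such a description should be simplest when we disregard a common factor of the multiplicities, since the direct sum of $N$ copies of a nilsoliton of type $(k;d)$ has type $(k;Nd)$.

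Call $(k;d)$ **stably realizable** if $(k;Nd)$ is an eigenvalue type for some integer $N\ge1$. We show that the hope is unfounded.

**Theorem.** *The set of stably realizable tuples is recursively enumerable but not recursive. The problem remains undecidable on a family of tuples all of whose realizations have nilradical of step at most five.*

Equivalently, no algorithm decides whether a given distribution of Ricci eigenvalues belongs to a nilsoliton. The difficulty comes entirely from the Jacobi identity: without it, or in step two, the problem is a linear program (Theorem 5.3).

The freedom in $N$ is essential. For one given Lie algebra, or one given pair $(k;d)$, the existence of a nilsoliton is a finite system of real polynomial conditions and is decidable. We do not settle steps three and four, nor the problem in which only the eigenvalues are prescribed.

The source of undecidability is Slobodskoi's theorem on finite quotients of groups [S, BW]. Kühne and Yashfe used the word problem for finite groups in a comparable way, for subspace arrangements with dimensions prescribed up to a factor [KY]. Here we may prescribe nothing but the spectrum of one symmetric operator, and the soliton equation must force all the remaining structure. The main tool is a rigidity statement for commuting operators (Lemma 4.2), based on the commutator identity familiar from Bochner formulas for Higgs fields.

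Section 3 constructs the types. Section 4 relates their nilsolitons to coverings, and Section 5 draws the consequences.

## 2. Preliminaries

Let $\mathfrak n$ be a metric nilpotent Lie algebra with orthonormal basis $\{e_i\}$, and put $R=2\operatorname{Ric}$. Then

$$\langle Ru,u\rangle=\sum_{i<j}|\langle[e_i,e_j],u\rangle|^2-\sum_j|[u,e_j]|^2. \tag{2.1}$$

This formula defines $R$ for every element of $V$, and $R$ is a positive multiple of the moment map. It remains valid on the complexification, for the Hermitian extension of the metric and any unitary basis. If $A$ is Hermitian with $Ae_i=a_ie_i$, and $c_{ij}^l$ are the structure constants, then

$$\operatorname{tr}(RA)=\sum_{i<j,\;l}(a_l-a_i-a_j)\,|c_{ij}^l|^2. \tag{2.2}$$

We scale nilsolitons so that $R=D-I$. By (2.2), $\operatorname{tr}RD=0$, that is, $\operatorname{tr}D^2=\operatorname{tr}D$. Accordingly we rescale the eigenvalues in a tuple $(k;d)$ so that

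$$\sum_i d_ik_i(k_i-1)=0. \tag{2.3}$$

A nilsoliton of type $(k;Nd)$ then has $D$ with eigenvalues exactly $k_i$. We allow positive rational $d_i$, with $N$ chosen to clear denominators.

Formula (2.1) shows that $\langle Ru,u\rangle\geq0$ for central $u$. Hence:

**Lemma 2.1.** *An eigenspace of $D$ with eigenvalue less than $1$ contains no nonzero central element.*

The next lemma is the convexity statement behind the nice basis criterion ([N2], [FC, Proposition 3.1]).

**Lemma 2.2.** *Let $\alpha_t$ be finitely many vectors in a Euclidean space, and let $\nu_t,m_t>0$. There is a vector $s$ with $\sum\nu_te^{2\langle\alpha_t,s\rangle}\alpha_t=\sum\nu_tm_t\alpha_t$.*

*Proof.* The function $\sum\nu_t\big(e^{2\langle\alpha_t,s\rangle}-2m_t\langle\alpha_t,s\rangle\big)$ tends to $+\infty$ at infinity on the span of the $\alpha_t$. Take a minimum. ∎

**Theorem 2.3** (Slobodskoi [S]; see [BW, Theorem 2.1]). *There is a finitely presented group $G$ for which no algorithm decides whether a given word has nontrivial image in some finite quotient of $G$.*

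## 3. The eigenvalue type attached to a loop

Fix a finite connected simplicial complex $\mathcal K$ of dimension at most two, with at least two maximal simplices. Fix an embedded edge cycle $\gamma\subset\mathcal K$ of odd length. The letters $a,b$ denote vertices of $\mathcal K$.

**Definition 3.1.** A nonempty finite covering of $\mathcal K$, not necessarily connected, is *even* if the preimage of $\gamma$ has a perfect matching. Equivalently, every cycle in that preimage has even length.

**Notation 3.2** (faces). The *full faces* are two labelled copies of each maximal simplex, and have weight $\omega_f=1$. The *half faces* are the edges of $\gamma$, and have weight $\omega_f=\frac12$.

The faces containing a vertex $a$ are divided into *classes*. Each full face is a class by itself. If $a\in\gamma$, the two half faces at $a$ form one more class.

Number the classes at $a$ by $i=1,\dots,q$ and put $Q=q(q+1)^q+1$. For $f$ in the $i$-th class, let $\beta_{f,a}$ be proportional to $Q+(q+1)^i$, normalized by $\sum_{f\ni a}\omega_f\beta_{f,a}=\frac16$. Then

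$$m_f\in\mathbb Z_{\ge0},\ \ \sum_{f\ni a}\beta_{f,a}m_f=\tfrac16\quad\Longrightarrow\quad\sum_{f\in C}m_f=1\ \text{ for every class }C\text{ at }a. \tag{3.1}$$

Indeed, the size of $Q$ forces $\sum m_f=q$, and expansions in base $q+1$ are unique.

**Notation 3.3** (degrees). For each face $f$ and each $a\in f$, take disjoint index sets $G^-_{f,a}$ and $G^+_{f,a}$, each with at least five elements. Put

$$\Delta_f=\{*\}\cup\bigcup_{a\in f}\big(\{a^-,a^+\}\cup G^-_{f,a}\cup G^+_{f,a}\big),\qquad n_f=|\Delta_f|,\qquad\tau_f=\frac1{2n_f+1}.$$

Choose the sizes so that the $\tau_f$ are distinct and all their ratios are less than $2$.

Let $\Lambda$ be the free abelian group on symbols $X_a,Y_a,T_f,M_f,Z_g$, where $g$ runs over all the sets $G^\pm_{f,a}$. For $i\in\Delta_f$ define $M_i\in\Lambda$ by

$$M_*=M_f,\qquad M_{a^-}=M_f-X_a,\qquad M_{a^+}=M_f+Y_a,$$
$$M_g=M_{a^-}+Z_g\ \ (g\in G^-_{f,a}),\qquad M_g=M_{a^+}-Z_g\ \ (g\in G^+_{f,a}).$$

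Write $a\sim b$ if $a$ and $b$ are equal or adjacent. The set $\mathcal D\subset\Lambda$ of *degrees* consists of

- the $X_a$, $Y_a$, $T_f$, $Z_g$, and $W_{ab}=X_a+Y_b$ for ordered pairs $a\sim b$;
- the *module degrees* $M_i+jT_f$, with $i\in\Delta_f$ and *level* $j\in\{-1,0,1\}$.

By inspection, the only relations $\alpha+\alpha'=\alpha''$ in $\mathcal D$ are the following. We have $X_a+Y_b=W_{ab}$. The degree $T_f$ raises the level within the face $f$. On each level of $f$, with $a,b\in f$, there are the arrows

$$a^-\xrightarrow{X_a}*\xrightarrow{Y_b}b^+,\qquad a^-\xrightarrow{W_{ab}}b^+,\qquad a^-\xrightarrow{Z_g}g\ \ (g\in G^-_{f,a}),\qquad g\xrightarrow{Z_g}a^+\ \ (g\in G^+_{f,a}). \tag{3.2}$$

**Notation 3.4** (eigenvalues). Consider homomorphisms $k:\Lambda\to\mathbb R$ with $k(T_f)=\tau_f$. Put

$$x_a=k(X_a),\quad y_a=k(Y_a),\quad\varepsilon_{ab}=1-x_a-y_b,\quad\varepsilon=\max_{a\sim b}\varepsilon_{ab},\quad r_i=k(M_i)-1,\quad\kappa_f=k(M_f)-1.$$

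Put $\varphi_g=r_g$ for $g\in G^-_{f,a}$ and $\varphi_g=-r_g$ for $g\in G^+_{f,a}$. The numbers $x_a,y_a,\kappa_f,\varphi_g$ are affine coordinates for $k$. Finally let

$$c^-_{f,a}=x_a-\kappa_f-\sum_{g\in G^-_{f,a}}\varphi_g,\qquad c^+_{f,a}=y_a+\kappa_f-\sum_{g\in G^+_{f,a}}\varphi_g.$$

Let $\mathcal A$ be the affine space of all $k$ satisfying

$$\kappa_f=\sum_{a\in f}\big(c^-_{f,a}-c^+_{f,a}\big), \tag{3.3}$$

$$3\sum_{f\ni a}\omega_fc^-_{f,a}=1-x_a+\sum_{b\sim a}\varepsilon_{ab},\qquad3\sum_{f\ni b}\omega_fc^+_{f,b}=1-y_b+\sum_{a\sim b}\varepsilon_{ab}, \tag{3.4}$$

$$c^\pm_{f,a}=c^\pm_{f',a}\quad\text{for the two half faces }f,f'\text{ at }a\in\gamma. \tag{3.5}$$

Equation (3.3) says that $\sum_{i\in\Delta_f}r_i=0$.

**Lemma 3.5.** *One can compute a rational $k\in\mathcal A$ with the following properties.*

1. *All $k(\lambda)$ with $\lambda\in\mathcal D$, all $\varepsilon_{ab}$ and all $\varphi_g$ are positive. Moreover $3\varphi_g<1-k(Z_g)$ and $c^\pm_{f,a}>3\varepsilon$.*
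2. *If integers $m_f\ge0$ satisfy $3\sum_{f\ni a}(c^-_{f,a}-\varepsilon)m_f\le1-x_a$, then $\sum_{f\ni a}\beta_{f,a}m_f\le\frac16$.*
3. *We have $k(\lambda)\ne0$ for every nonzero $\lambda$ of the form $\alpha-\alpha'$ or $\alpha+\alpha'-\alpha''$ with $\alpha,\alpha',\alpha''\in\mathcal D$.*
4. *If integers $m_i\ge0$, $i\in\Delta_f$, satisfy $0<\sum m_i\le n_f$ and $\sum m_ir_i=0$, then every $m_i$ equals $1$.*

*Proof.* To give a point of $\mathcal A$, choose $x,y,c^\pm$ subject to (3.4) and (3.5), define $\kappa$ by (3.3), and choose the $\varphi_g$. The last step imposes only one condition, on the sum, in each set $G^\pm_{f,a}$. We need two facts.

(F1) *For a given face $f$, the numbers $x_a,y_a,c^\pm_{f,a}$, $a\in f$, can be prescribed arbitrarily.* Indeed, (3.5) can be met by copying values. Each vertex lies in a full face other than $f$, and that face can absorb (3.4).

(F2) *For a given full face $f_0$, all $x_a,y_a$ and all $\kappa_f$ with $f\ne f_0$ can be prescribed arbitrarily.* On the half faces, (3.3) and (3.5) prescribe the sums of consecutive values of $c^--c^+$ around $\gamma$. This system is solvable because $\gamma$ is odd. Next form the connected graph whose nodes are the full faces and two copies of each vertex, with edges carrying the unknowns $c^-_{f,a}$ and $-c^+_{f,a}$. The remaining equations prescribe the sum of the unknowns at each node other than $f_0$. Solve them along a spanning tree rooted at $f_0$.

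*Properties 1 and 2.* Consider the point $k_0\in\mathcal A$ with $x_a=y_a=\frac12$, $c^\pm_{f,a}=\beta_{f,a}$, $\kappa_f=0$, and $\varphi_g$ constant on each $G^\pm_{f,a}$. There $\varepsilon=0$, $0<\varphi_g<\frac1{10}$ and $k(Z_g)=\frac12+\varphi_g$. So property 1 holds at all points near $k_0$ where every $x_a,y_a<\frac12$. By (F2), these points form a nonempty open subset of $\mathcal A$.

The $\beta_{f,a}$ are rational, so there is $\delta>0$ such that $\sum\beta_{f,a}m_f>\frac16$ implies $\sum\beta_{f,a}m_f\ge\frac16+\delta$. Near $k_0$, the latter inequality implies $3\sum(c^-_{f,a}-\varepsilon)m_f>1-x_a$. This gives property 2.

Properties 3 and 4 require finitely many affine functions to be nonzero. It suffices to show that none vanishes identically on $\mathcal A$.

*Property 3.* Suppose $k(\lambda)=0$ on $\mathcal A$. Varying the $\varphi_g$ with fixed sums shows that the coefficient of $Z_g$ in $\lambda$ is constant on each $G^\pm_{f,a}$. At most three of the $Z_g$ occur in $\lambda$, so none does. Likewise at most three of the $M_f$ occur, while there are at least four full faces. Apply (F2) with $M_{f_0}$ absent from $\lambda$: no $X_a$, $Y_a$ or $M_f$ occurs. Thus $\lambda=\sum l_fT_f$ with $\sum|l_f|\le3$. The choice of the $\tau_f$ now forces $\lambda=0$.

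*Property 4.* Suppose $\sum m_ir_i=0$ on $\mathcal A$. As before, $m_g$ has a constant value $m_a^\pm$ on $G^\pm_{f,a}$. Then

$$\sum m_ir_i=m_*\kappa_f+\sum_{a\in f}\Big[(m_{a^-}-m_a^-)(\kappa_f-x_a)+(m_{a^+}-m_a^+)(\kappa_f+y_a)-m_a^-c^-_{f,a}+m_a^+c^+_{f,a}\Big].$$

By (F1) and (3.3), we get first $m_{a^\pm}=m_a^\pm$ and then $m_a^\pm=m_*$. So $m$ is constant, and its size forces $m_i=1$.

A rational point with all four properties therefore exists. The properties can be checked in finite time, so a search finds one. ∎

**Definition 3.6.** Fix such a $k$. The tuple $(k;d)_{\mathcal K,\gamma}$ has the distinct eigenvalues $k(\lambda)$, $\lambda\in\mathcal D$, with multiplicities

$$d(X_a)=d(Y_a)=d(W_{ab})=1,\qquad d(T_f)=d(M_i+jT_f)=\omega_f,\qquad d(Z_g)=\frac{3\omega_f\varphi_g}{1-k(Z_g)}<\omega_f.$$

In the last formula $f$ is the face to which $g$ belongs.

**Lemma 3.7.** *This tuple satisfies (2.3).*

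*Proof.* It suffices to show that $\sum_\lambda d(\lambda)(k(\lambda)-1)\lambda=0$ in $\Lambda\otimes\mathbb R$. The coefficients of the generators are

$$M_f:\ 3\omega_f\sum_ir_i,\qquad T_f:\ \omega_f(\tau_f-1+2n_f\tau_f),\qquad Z_g:\ d(Z_g)(k(Z_g)-1)+3\omega_f\varphi_g,$$
$$X_a:\ x_a-1-\sum_{b\sim a}\varepsilon_{ab}+3\sum_{f\ni a}\omega_fc^-_{f,a},$$

and the analogous expression for $Y_b$. They vanish by (3.3), (3.4) and the definitions of $\tau_f$ and $d(Z_g)$. ∎

## 4. Nilsolitons and coverings

We begin with the construction of a nilsoliton from a covering.

**Proposition 4.1.** *If $\mathcal K$ has an even covering, then $(k;d)_{\mathcal K,\gamma}$ is stably realizable.*

*Proof.* Taking several copies of the covering, we may assume that its degree $N$ makes every $Nd(\lambda)$ an integer. Fix a perfect matching over $\gamma$.

The *pieces* of a full face are its $N$ lifts. The pieces of a half face are the matching edges above it. The numbers of pieces of two consecutive half faces add up to $N$, and $\gamma$ is odd, so each such number is $N/2$. Thus every face $f$ has $\omega_fN$ pieces.

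Let $\mathfrak h$ have basis $u_p,v_p,w_{pq}$, where $p,q$ are vertices of the covering and $p\sim q$ in $w_{pq}$. Its only nonzero brackets are $[v_q,u_p]=w_{pq}$. For a piece $\sigma$, let $E_\sigma$ have basis $e_*$ and $e_p^\pm$, $p\in\sigma$. It is an $\mathfrak h$-module whose only nonzero actions are

$$u_pe_p^-=e_*,\qquad v_qe_*=e_q^+,\qquad w_{pq}e_p^-=e_q^+\qquad(p,q\in\sigma).$$

Apply Lemma 2.2 to the weights of the structure constants of $\mathfrak h\ltimes\bigoplus_\sigma E_\sigma$. The weight of $[e,e']=e''$ is the coordinate vector of $e''$ minus those of $e$ and $e'$. Suppose that $p,q$ lie over $a,b$ and that $\sigma$ is a piece of $f$. Let $l_{pq}\ge1$ be the number of pieces containing $p$ and $q$. We use the following positive data.

| structure constant | $\nu$ | $m$ |
|---|---|---|
| $[v_q,u_p]=w_{pq}$ | $1$ | $3\varepsilon l_{pq}-\varepsilon_{ab}$ |
| $u_pe_p^-=e_*$ | $3$ | $c^-_{f,a}-\lvert f\rvert\varepsilon$ |
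| $v_qe_*=e_q^+$ | $3$ | $c^+_{f,b}-\lvert f\rvert\varepsilon$ |
| $w_{pq}e_p^-=e_q^+$ | $3$ | $\varepsilon$ |

Each $p$ lies in exactly one piece from each class. By (3.3)–(3.5), the coordinates of $\sum\nu_tm_t\alpha_t$ at $u_p,\ v_q,\ w_{pq},\ e_p^-,\ e_q^+,\ e_*$ are therefore

$$x_a-1,\quad y_b-1,\quad-\varepsilon_{ab},\quad-3c^-_{f,a},\quad3c^+_{f,b},\quad3\kappa_f. \tag{4.1}$$

By Lemma 2.2, we can rescale the basis so that (4.1) is obtained with the actual squared structure constants in place of the $m_t$. Declare the rescaled basis orthonormal.

Next enlarge each $E_\sigma$ by orthonormal vectors $e_g$, one for each $g\in G^\pm_{f,a}$, $a\in f$. For each $g$ take a Euclidean space $\mathfrak z_g$ of dimension $Nd(Z_g)<\omega_fN$. Choose functionals $\psi_\sigma$ on it, one for each piece of $f$, with $|\psi_\sigma|^2=\varphi_g$ and $\sum\psi_\sigma\otimes\psi_\sigma$ a multiple of the metric. They exist because, by the Schur–Horn theorem, there are orthogonal projections of every rank with constant diagonal. Let $z\in\mathfrak z_g$ act on $E_\sigma$ along the arrow $Z_g$ of (3.2), with coefficient $\psi_\sigma(z)$.

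Finally replace $E_\sigma$ by three copies, of levels $-1,0,1$. Add a unit vector $t_\sigma$ which raises the level in these copies with coefficient $\sqrt{\tau_f}$ and kills the other pieces.

The $\mathfrak z_g$ and the $t_\sigma$ commute with each other and with $\mathfrak h$. The semidirect product of all these with the modules is a nilpotent Lie algebra $\mathfrak n$. It is orthogonally graded by $\mathcal D$, with dimensions $Nd(\lambda)$, so $R$ preserves the grading.

Outside the $\mathfrak z_g$, the operator $R$ is diagonal in our basis. Indeed, each basis vector of $\mathfrak h$ or of a $\mathfrak z_g$ acts on each level of a piece by at most one matrix unit, distinct basis vectors of $\mathfrak h$ use distinct matrix units, and each $w_{pq}$ comes from a single bracket. We read off the eigenvalues from (2.1).

- On $\mathfrak h$ they are given by (4.1).
- On a module vector with index $i$ and level $j$ the eigenvalue is $r_i+j\tau_f$. This follows from (4.1), divided by $3$, and the definition of $c^\pm_{f,a}$.
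- On $t_\sigma$ it is $-2n_f\tau_f=\tau_f-1$.
- On $\mathfrak z_g$, the operator $R$ is the scalar $-3\omega_f\varphi_g/d(Z_g)=k(Z_g)-1$.

So $R+I$ acts on degree $\lambda$ by $k(\lambda)$, and is a derivation. ∎

For the converse we must split an arbitrary nilsoliton of this type into pieces. This is the purpose of the three levels.

**Lemma 4.2.** *Let $H=H_{-1}\oplus H_0\oplus H_1$ be an orthogonal sum of Hermitian spaces of equal dimension, and let $J$ act by $j$ on $H_j$. Let $\mathfrak t$ and $\mathfrak u$ be Hermitian vector spaces acting linearly on $H$. Assume that $\mathfrak t$ raises the level by one, that $\mathfrak u$ preserves it, and that each element of $\mathfrak t$ commutes with $\mathfrak t$ and $\mathfrak u$. Suppose that, summing over unitary bases,*

$$\sum_t[t,t^*]+\sum_u[u,u^*]=P+\tau J,$$

*where $\tau>0$, and $P$ is Hermitian, commutes with $\mathfrak t$, and satisfies $\operatorname{tr}PJ=0$. Then:*

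1. *$\sum[u,u^*]=P$, and $\mathfrak u$ commutes with every $t^*$.*
2. *On $H_0$ we have $ts^*=s^*t$ for all $s,t\in\mathfrak t$, and these operators form a commuting family closed under adjoints.*
3. *On each joint eigenspace $E$ of this family, $ts^*=\theta_E(t)\overline{\theta_E(s)}$ for a nonzero functional $\theta_E$.*
4. *If $\theta_E(t_E)=1$, then $t_E$ and $t_E^*$ are isometric on $E$. The space $H$ is the orthogonal sum of the subspaces $\widehat E=t_E^*E\oplus E\oplus t_EE$, which are invariant under $\mathfrak t$, $\mathfrak u$ and their adjoints.*

*Proof.* We use the trace inner product. Put $\mu=\sum[t,t^*]$ and $\mu'=\sum[u,u^*]$. If $[t,u]=0$, the Jacobi identity gives

$$\operatorname{tr}\big([t,t^*][u,u^*]\big)=\|[t^*,u]\|^2.$$

Also $\langle\mu,P\rangle=0$ and $\langle\mu',J\rangle=0$, since $P$ commutes with $\mathfrak t$ and $J$ commutes with $\mathfrak u$. Pairing the hypothesis first with $J$ and then with $\mu$ gives

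$$\langle\mu,J\rangle=\tau\|J\|^2,\qquad\|\mu\|^2+\langle\mu,\mu'\rangle=\tau^2\|J\|^2.$$

Hence $\|\mu-\tau J\|^2+\sum\|[t^*,u]\|^2=0$. This proves 1, and shows that $\mu=\tau J$.

Thus $\sum t^*t=\tau$ on $H_{-1}$ and $\sum tt^*=\tau$ on $H_1$. On $H_0$ we have $\sum tt^*=\sum t^*t=:L$, with $\operatorname{tr}L=\tau h$, where $h=\dim H_0$. Expanding, and using $st=ts$ in the cross term, we find

$$\sum_{s,t}\big\|(ts^*-s^*t)|_{H_0}\big\|^2=2\tau^2h-2\operatorname{tr}L^2=-2\|L-\tau\|^2.$$

Both sides must vanish, so $ts^*=s^*t$ on $H_0$ and $L=\tau$. Write $B(t,s)$ for this operator. Then

$$B(t,s)B(t',s')=s^*tt's'^*=s^*t'ts'^*=B(t',s)B(t,s').$$

Taking adjoints, we may also interchange $s$ and $s'$. This proves 2.

On a joint eigenspace, $B$ is a positive semidefinite Hermitian form with $B(t,t)B(s,s)=|B(t,s)|^2$. It has rank at most one, and is nonzero because $L=\tau$. This proves 3.

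By 2 and 3, we have $te=\theta_E(t)\,t_Ee$ and $t^*e=\overline{\theta_E(t)}\,t_E^*e$ for $e\in E$. The spaces $\widehat E$ are mutually orthogonal, and they fill $H$ by counting dimensions. Their invariance follows from these formulas and from 1. ∎

**Proposition 4.3.** *If $(k;d)_{\mathcal K,\gamma}$ is stably realizable, then $\mathcal K$ has an even covering. Every realization has step at most five.*

*Proof.* Let $\mathfrak n$ be the complexification of a nilsoliton with multiplicities $Nd(\lambda)$. By Lemma 3.7, $R=k(\lambda)-1$ on an eigenspace $\mathfrak n_\lambda$ of dimension $Nd(\lambda)$.

By Lemma 3.5(3), the only possible brackets are those listed in Notation 3.3. In particular the module degrees span an abelian ideal, and the other degrees span a subalgebra acting on it. The longest chain of brackets applies $X_a,Y_b,T_f,T_f$ to a module vector, so the step is at most five.

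*Step 1: the modules split into pieces.* Fix a face $f$. Let $H$ be the sum of its module spaces, let $\mathfrak t=\mathfrak n_{T_f}$, and let $\mathfrak u$ be the sum of the remaining non-module spaces. Let $P$ act by $r_i$ on the spaces with index $i$. By (2.1), Lemma 4.2 applies with $\tau=\tau_f$.

An element of $\mathfrak t$ killed by every $\theta_E$ is central, hence zero by Lemma 2.1. So there are at least $\dim\mathfrak t=\omega_fN$ eigenspaces $E$.

Each $E$ is graded by $\Delta_f$, and is invariant under $\mathfrak u$ and its adjoints. Taking the trace of $\sum[u,u^*]=P$ on $E$ gives $\sum r_i\dim E_i=0$. By Lemma 3.5(4), $\dim E\ge n_f$, with equality only if every $E_i$ is a line. Since $\dim H_0=n_f\omega_fN$, there are exactly $\omega_fN$ eigenspaces and every $E_i$ is a line. We call them the *pieces* of $f$.

Choose unit vectors in the lines of a piece $\sigma$. The arrows $X_a,Y_b,W_{ab}$ of (3.2) are then given by functionals $\xi_a^\sigma,\eta_b^\sigma,\zeta_{ab}^\sigma$. By Lemma 4.2, the same functionals describe all three levels. The Jacobi identity gives

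$$\zeta^\sigma_{ab}([y,x])=\xi^\sigma_a(x)\,\eta^\sigma_b(y)\qquad(x\in\mathfrak n_{X_a},\ y\in\mathfrak n_{Y_b}). \tag{4.2}$$

The equation $\sum[u,u^*]=P$ at the index $g$ shows that the arrow $Z_g$ has squared norm $\varphi_g$. At the indices $a^-$ and $b^+$ it then reads

$$|\xi_a^\sigma|^2+\sum_{b\in f}|\zeta_{ab}^\sigma|^2=c^-_{f,a},\qquad|\eta_b^\sigma|^2+\sum_{a\in f}|\zeta_{ab}^\sigma|^2=c^+_{f,b}. \tag{4.3}$$

*Step 2: all $\xi_a^\sigma$ and $\eta_b^\sigma$ are nonzero.* Suppose $\xi_a^\sigma=0$, and let $w$ be the vector dual to $\zeta=\zeta_{ab}^\sigma$. By (4.2), $w\perp[\mathfrak n,\mathfrak n]$. So (2.1) gives

$$-\varepsilon_{ab}|\zeta|^2=\langle Rw,w\rangle\le-|\zeta(w)|^2=-|\zeta|^4.$$

Hence $|\zeta|^2\le\varepsilon$ for every $b\in f$, and (4.3) yields $c^-_{f,a}\le3\varepsilon$. This contradicts Lemma 3.5(1). The argument for $\eta_b^\sigma$ is the same.

*Step 3: the points over a vertex.* Since $k(W_{ab})<1$, Lemma 2.1 shows that $\mathfrak n_{W_{ab}}$ acts faithfully on the modules. Suppose $x\in\mathfrak n_{X_a}$ acts trivially. Then so does $[y,x]$ for every $y\in\mathfrak n_{Y_b}$, hence $[y,x]=0$. So $x$ is central, and $x=0$. Thus the $\xi_a^\sigma$, taken over all pieces of all faces containing $a$, span $\mathfrak n_{X_a}^*$. Likewise the $\eta_a^\sigma$ span $\mathfrak n_{Y_a}^*$.

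By (4.2), the tensors $\xi_a^\sigma\otimes\eta_a^\sigma$ span a space of dimension at most $\dim\mathfrak n_{W_{aa}}=N$. Choose $N$ of them, $\xi_p\otimes\eta_p$ with $p\in P_a$, such that the $\xi_p$ form a basis. They are independent, so all the others are linear combinations of them.

As $\xi_a^\sigma\ne0$, it follows that each $\eta_a^\sigma$ lies in the span of the $\eta_p$. So the $\eta_p$ also form a basis. A combination of the $\xi_p\otimes\eta_p$ has rank one only if it has a single term. Each piece $\sigma$ of a face containing $a$ therefore determines a point $p_a(\sigma)\in P_a$, for which $\xi_a^\sigma$ and $\eta_a^\sigma$ are nonzero multiples of $\xi_{p_a(\sigma)}$ and $\eta_{p_a(\sigma)}$.

*Step 4: each point lies in exactly one piece from each class.* Fix $p\in P_a$. Let $S$ be the set of pieces with $p_a(\sigma)=p$, and let $m_f(p)$ be the number of those belonging to $f$. Let $U_b\subset\mathfrak n_{W_{ab}}$ be spanned by the vectors dual to the $\zeta_{ab}^\sigma$, $\sigma\in S$. Then $\sum_b\dim U_b\le3|S|$. Define a Hermitian operator $A$ as follows.

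- $A=-1$ on the line dual to $\xi_p$ and on each $U_b$.
- $A=1$ on the lines with index $a^-$ or $g\in G^-_{f,a}$, on all three levels of each piece in $S$.
- $A=0$ on the orthogonal complement.

In an adapted eigenbasis, every nonzero structure constant satisfies $a_l\ge a_i+a_j$. To check this, there are two cases to consider. First, an output of eigenvalue $-1$ lies in some $U_b$. By (4.2), it needs the input dual to $\xi_p$, and the other input has eigenvalue $0$. Second, an input of eigenvalue $1$ is moved by $T_f$ and $Z_g$ to vectors of eigenvalue $1$. Otherwise it is moved only by the line dual to $\xi_p$ or by the $U_b$, and the output has eigenvalue $0$.

So (2.2) gives

$$0\le\operatorname{tr}RA=1-x_a+\sum_b\varepsilon_{ab}\dim U_b-3\sum_fc^-_{f,a}m_f(p)\le1-x_a-3\sum_f(c^-_{f,a}-\varepsilon)m_f(p).$$

By Lemma 3.5(2), $\sum_f\beta_{f,a}m_f(p)\le\frac16$ for every $p$. The sum of the left side over the $N$ points of $P_a$ is $\sum_f\beta_{f,a}\omega_fN=N/6$. So equality holds for every $p$, and (3.1) proves the claim.

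*Step 5: the covering.* Let $ab$ be an edge of $\mathcal K$. Consider the pairs $(p_a(\sigma),p_b(\sigma))$, where $\sigma$ runs over the pieces of all faces containing $ab$. Distinct pairs give independent tensors $\xi_a^\sigma\otimes\eta_b^\sigma$. By (4.2) there are at most $\dim\mathfrak n_{W_{ab}}=N$ distinct pairs.

By Step 4, a single full face containing $ab$ already supplies $N$ pairs, and they form a bijection $P_a\to P_b$. So every piece respects this bijection. The pieces of the full faces are therefore the maximal simplices of an $N$-sheeted covering of $\mathcal K$ with vertex set $\bigsqcup_aP_a$.

The pieces of the half faces are edges of this covering lying over $\gamma$. By Step 4, they form a perfect matching. ∎

Propositions 4.1 and 4.3 give the central result of the paper.

**Theorem 4.4.** *The tuple $(k;d)_{\mathcal K,\gamma}$ can be computed from $(\mathcal K,\gamma)$. It is stably realizable if and only if $\mathcal K$ has an even covering.*

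## 5. Applications

### 5.1. Undecidability

**Theorem 5.1.** *The set of stably realizable tuples is recursively enumerable but not recursive. The problem remains undecidable on a family of tuples all of whose realizations have nilradical of step at most five.*

*Proof.* For fixed $(k;d)$ and $N$, we ask for a bracket graded by the $k_i$ which satisfies the Jacobi identity and $R=D-I$. Nilpotency is automatic, since $k_i>0$. This is a finite system of real polynomial equations, decidable by Tarski's theorem. So the set is recursively enumerable.

Let $G$ be the group of Theorem 2.3, and let $w$ be a word in its generators. Put

$$G'=G*\langle s\mid s^2\rangle,\qquad w'=s\,wsw^{-1}.$$

If $w$ is trivial in all finite quotients of $G$, then $w'$ is trivial in all finite quotients of $G'$. If $w$ survives in a finite quotient $F$, map $G'$ to $(\mathbb Z/2)\wr F$ by sending $s$ to a standard generator of the base group. The image of $w'$ is then a product of two distinct standard generators, and has order two.

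Triangulate a presentation complex of $G'$, and attach an annulus by one boundary circle along $w'$. After subdividing, we obtain a complex $\mathcal K$ with fundamental group $G'$. The free boundary circle $\gamma$ is an embedded cycle of odd length, freely homotopic to $w'$.

If $w'$ has order two in a finite quotient, the corresponding regular covering is even. If $w'$ is trivial in all finite quotients, then $\gamma$ lifts to cycles of its own odd length in every finite covering, so no covering is even.

By Theorem 4.4, $(k;d)_{\mathcal K,\gamma}$ is stably realizable exactly when $w$ survives in a finite quotient of $G$. Theorem 2.3 and the bound on the step in Proposition 4.3 finish the proof. ∎

**Corollary 5.2.**

1. *No computable function of $(k;d)$ bounds the least dimension of an Einstein solvmanifold of type $(k;Nd)$, over all stably realizable $(k;d)$.*
2. *No algorithm decides whether a finitely supported probability measure, with rational atoms and masses, is the distribution of the Ricci eigenvalues of a nilsoliton.*

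*Proof.* A bound as in 1, together with Tarski's theorem, would decide stable realizability.

For 2, take the measure with mass proportional to $d_i$ at $(k_i-1)/2$. A nonabelian nilsoliton has $c=\operatorname{tr}\operatorname{Ric}^2/\operatorname{tr}\operatorname{Ric}$. For this measure (2.3) gives $c=-\frac12$, so $R=D-I$ with $D$ having eigenvalues $k_i$. Hence the measure occurs if and only if $(k;d)$ is stably realizable. ∎

### 5.2. Two-step and skew-symmetric algebras

Convex geometry does solve the problem when the Jacobi identity imposes nothing. The necessity of the condition below goes back to [N1, Lemma 1], and the converse is elementary. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\mathbb R^r$.

**Theorem 5.3.** *Let $(k;d)$ satisfy (2.3), and put $\rho=\sum_id_i(k_i-1)\epsilon_i$.*

1. *There is a skew-symmetric algebra with $R=D-I$, where $D$ is a derivation with eigenvalues $k_i$ and multiplicities $Nd_i$ for some $N$, if and only if $\rho$ lies in the cone generated by the vectors $\epsilon_l-\epsilon_i-\epsilon_j$ with $k_i+k_j=k_l$.*
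2. *The tuple is stably realizable in step at most two if and only if the same holds using only triples with $k_i,k_j<1<k_l$.*

*Proof.* For necessity, apply (2.2) to the projections onto the eigenspaces $V_i$ of $D$. In step two, (2.1) shows that $R$ is positive definite on $[\mathfrak n,\mathfrak n]$. On the orthogonal complement it is negative semidefinite, with central kernel. So only the triples in 2 carry brackets.

For sufficiency, we may take the $d_i$ to be integers. Call a bilinear map of Euclidean spaces *balanced* if, as a tensor with three indices, it has a scalar Gram matrix in each index. Matrix multiplication of sizes $ac\times ab$ and $ab\times bc$ is balanced, and has format $abc\cdot(a,b,c)$. Take direct sums of these maps. For a sufficiently divisible $N$ and $\dim V_i=Nd_i$, we obtain balanced maps $V_i\times V_j\to V_l$ for all triples. When $i=j$, we use the two halves of $V_i$ as the two inputs.

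Write $\rho=\sum m_{ij}^l(\epsilon_l-\epsilon_i-\epsilon_j)$ with $m_{ij}^l\geq0$. Scale each map to have squared norm $Nm_{ij}^l$, extend it skew-symmetrically, and add the results. The bracket is graded by the $k_i$, and (2.1) gives $R=k_i-1$ on $V_i$. In case 2 no output is also an input, so the algebra is a Lie algebra of step at most two. ∎
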